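\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\Hr}{\dot H^1_{rad}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

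\title[Dynamics above the ground state: a short proof]{A short proof of the classification above the ground state for the radial energy-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li, C.~Liu and G.~Xu \cite{LLX} classified the radial solutions of the focusing energy-critical Hartree equation whose energy exceeds that of the ground state by at most a small amount. We give a short proof of their theorem, and remove the finite mass assumption from its blow-up part. Beyond the local Cauchy theory, the proof uses the Bianchi--Egnell inequality, one localized virial identity, and the fact that the Duhamel term of a bounded solution cannot refocus under the free flow. It needs no spectral theory, modulation analysis, ejection lemma, induction on energy or profile decomposition, and it does not rely on the results at or below the ground state energy.
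\end{abstract}

\maketitle

\section{Introduction}

We study radial solutions of the focusing energy-critical Hartree equation
\begin{equation}\label{eq:H}
i\partial_t u-\Delta u-\big(|x|^{-4}*|u|^2\big)u=0,\qquad u(0)=u_0\in\dot H^1(\R^d),\qquad d\ge5,
\end{equation}
a mean-field model for bosons with an attractive pair interaction. Each datum generates a solution on a maximal interval $I(u)=(-T_-(u),T_+(u))$, with conserved energy
\[
E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac14P(u),\qquad P(u):=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy.
\]
The symmetries we use are time translation, phase rotation, the time reversal $u\mapsto\overline{u(-t)}$ and the scaling $u\mapsto e^{\frac{d-2}2\sigma}u(e^{2\sigma}t,e^\sigma x)$. For a suitable $c_d>0$, the ground state $W=c_d(1+|x|^2)^{-\frac{d-2}2}$ is a stationary solution.

The solutions with $E(u_0)<E(W)$ were described by Miao, Xu and Zhao \cite{MXZ} in the radial case, following Kenig and Merle \cite{KM}, and by Li, Miao and Zhang \cite{LMZ} in general. The level $E(u_0)=E(W)$ was treated in \cite{LLTX,MWX}, following Duyckaerts and Merle \cite{DM}. It contains two special solutions $W^\pm$, which converge to $W$ as $t\to+\infty$. We recall these results only as background.

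\begin{theorem}[\cite{LMZ,LLTX,MWX,MXZ}]\label{thm:known}
Let $u_0\in\dot H^1$ be radial, with $E(u_0)\le E(W)$.
\begin{enumerate}
\item[(a)] If $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, then $u$ scatters in both time directions, or is $W^-$ modulo the symmetries.
\item[(b)] If $\|\nabla u_0\|_{L^2}>\|\nabla W\|_{L^2}$ and $u_0\in L^2$, then $I(u)$ is bounded, or $u$ is $W^+$ modulo the symmetries.
\end{enumerate}
\end{theorem}

The study of energies slightly above that of the ground state began with Nakanishi and Schlag \cite{NS1,NS2}. Nakanishi and Roy \cite{NR} extended it to the energy-critical Schr\"odinger equation, and Li, Liu and Xu \cite{LLX} adapted their method to \eqref{eq:H}. As in these works, put
\begin{gather*}
W_{\theta,\sigma}:=e^{i\theta}e^{\frac{d-2}2\sigma}W(e^\sigma\cdot),\qquad \cW:=\{W_{\theta,\sigma}:\theta,\sigma\in\R\},\qquad \dW(\varphi):=\dist_{\dot H^1}(\varphi,\cW),\\
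B_\delta(\cW):=\{\varphi\in\Hr:\dW(\varphi)<\delta\},\qquad \cH^\epsilon:=\{\varphi\in\Hr:E(\varphi)<E(W)+\epsilon^2\}.
\end{gather*}
Let $\cS_\pm$ be the set of $u_0\in\Hr$ whose solution scatters in $\dot H^1$ as $t\to\pm\infty$, and let $\cB_\pm$ be the set of those with $T_\pm(u)<\infty$.

\begin{theorem}\label{thm:main}
Let $d\ge5$. There are constants $\epsilon_\star\in(0,1)$ and $C>0$, depending only on $d$, such that for every $\epsilon\in(0,\epsilon_\star]$ one can find a relatively closed set $\cX_\epsilon\subset\cH^\epsilon$ and a continuous function $\Theta:\cH^\epsilon\setminus\cX_\epsilon\to\{\pm1\}$ for which the following hold.
\begin{enumerate}
\item $\cW\subset\cX_\epsilon\subset B_{C\epsilon}(\cW)$.
\item $\Theta(\varphi)=\sign\big(\|\nabla W\|_{L^2}-\|\nabla\varphi\|_{L^2}\big)$. In particular, its values do not depend on $\epsilon$.
\item For every $u_0\in\cH^\epsilon$, the set $I_0(u):=\{t\in I(u):u(t)\in\cX_\epsilon\}$ is empty or an interval, so that $I(u)\setminus I_0(u)$ is a union of at most two open intervals. For each choice of the sign $\pm$,
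\begin{enumerate}
\item if $\Theta(u(t))=+1$ for $t$ near $\pm T_\pm(u)$, then $u_0\in\cS_\pm$;
\item if $\Theta(u(t))=-1$ for $t$ near $\pm T_\pm(u)$, then $u_0\in\cB_\pm$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{LLX} (Theorem 1.5 there), except that \cite{LLX} also assumes $u_0\in L^2$ in (3b), and defines $\Theta$ near $\cW$ through an eigenfunction of the linearized operator.

\begin{remark}
We compare the proof with earlier work.
\begin{enumerate}
\item The only earlier proof known to us is that of \cite{LLX}. It starts from the nondegeneracy of $W$ and the spectrum of the linearized operator, and builds modulation parameters, a mollified distance function and an ejection lemma. Its one-pass lemma then requires Bourgain's induction on energy and the scattering theory below $E(W)$. Scattering is obtained by constructing and excluding a critical element. None of these steps appears here.

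\item We follow the single quantity $k(u)=\|\nabla W\|_{L^2}^2-\|\nabla u\|_{L^2}^2$. Suppose that $|k|\ge\epsilon$ on a time interval, with equality at both ends. Rescale so that the solution starts near $W$, and let $F$ be the integral of $|k|$ over the interval. The virial identity, truncated at a radius comparable to $\sqrt{1+F}$, gives $F\lesssim\epsilon(1+F)$. Thus the interval has bounded length, and the solution has no time to leave an $O(\epsilon)$ neighborhood of $W$. This is the one-pass lemma. When $k>0$, the virial argument needs a lower bound on the $L^{2d/(d-2)}$ norm. That bound comes from an elementary dispersive estimate, Lemma~\ref{lem:out}, which also yields scattering.

\item Several ideas are borrowed. Subtracting the ground state in the truncated virial identity, so as to bound $\int|k|\,dt$ by the endpoint values of $|k|$, is due to Duyckaerts and Merle \cite{DM}. Controlling the truncation error by a scale-invariant weighted mass and its flux goes back to Merle and Rapha\"el \cite{MR}. The closest work to our treatment of the case $k<0$ is that of Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} on the energy-critical Schr\"odinger equation with $E\le E(W)$. They use an exterior Hardy mass to prove a no-return property at the threshold, and blow-up without finite mass.

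\item The smoothing effect of the distant past in Duhamel's formula was exploited by Tao \cite{Tao1,Tao2}. Dodson and Murphy \cite{DoM} combined it with a virial estimate to avoid concentration compactness in an energy-subcritical problem, and Section~\ref{sec:scat} is a scale-invariant form of their strategy. That a kinetic energy bound implies scattering is known by concentration compactness; see \cite{LMZ}, and \cite[Theorem 3.1]{DR} for a one-sided statement for the Schr\"odinger equation. We prove directly the version we need.
\end{enumerate}
\end{remark}

The same tools give the second result of \cite{LLX}, again without spectral information.

\begin{theorem}\label{thm:four}
For every $\epsilon>0$, the sets $\cS_-\cap\cS_+$, $\cB_-\cap\cS_+$, $\cS_-\cap\cB_+$ and $\cB_-\cap\cB_+$ all have nonempty interior in $\cH^\epsilon\cap L^2$.
\end{theorem}

Section~\ref{sec:not} fixes the notation and lists the results we quote. Section~\ref{sec:key} proves four lemmas and states the two main propositions, which are proved in Sections~\ref{sec:one} and~\ref{sec:asy}. Theorems~\ref{thm:main} and~\ref{thm:four} are deduced in Sections~\ref{sec:main} and~\ref{sec:four}.

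\section{Notation}\label{sec:not}

Constants depend only on $d$ unless we say otherwise, and all solutions are radial. We write
\[
\|f\|:=\|\nabla f\|_{L^2},\qquad \|f\|_p:=\|f\|_{L^p},\qquad 2^*:=\tfrac{2d}{d-2},\qquad \langle f,g\rangle:=\Re\int f\bar g.
\]
Fix a smooth nonincreasing function $\phi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\phi_R(x):=\phi(|x|/R)$.

\subsection{Functionals and inequalities}
Let $m:=\|W\|^2=P(W)=4E(W)$, and define
\[
k(f):=m-\|f\|^2,\qquad K(f):=\|f\|^2-P(f),\qquad \cE(f):=E(f)-E(W).
\]
Since $P=m-2k-4\cE$, we have
\begin{equation}\label{eq:alg}
K(f)=k(f)+4\cE(f),\qquad \|f\|^4-mP(f)=k(f)^2+4m\cE(f).
\end{equation}
The function $W^2$ is an extremizer of the Hardy--Littlewood--Sobolev (HLS) inequality for the kernel $|x|^{-4}$ on $L^{d/(d-2)}$ \cite{Lieb}, and $W$ is an extremizer of the Sobolev inequality \cite{Aubin,Talenti}. With $S_d:=m/\|W\|_{2^*}^2$, this gives
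\begin{equation}\label{eq:sharp}
\sqrt{mP(f)}\le S_d\|f\|_{2^*}^2\le\|f\|^2.
\end{equation}
We use the classical stability estimate for the second inequality. Put
\[
D(f):=\|f\|^2-S_d\|f\|_{2^*}^2,\qquad \cM:=\{cW_{0,\sigma}(\cdot-y):c\ge0,\ \sigma\in\R,\ y\in\R^d\}.
\]

\begin{proposition}[Bianchi--Egnell \cite{BE}]\label{prop:BE}
Every real-valued $g\in\dot H^1(\R^d)$ satisfies
\[
\dist_{\dot H^1}\big(g,\cM\cup(-\cM)\big)^2\lesssim D(g).
\]
\end{proposition}

For $R\ge0$, define
\[
h_R(f):=\Big(\int\frac{|f|^2}{R^2+|x|^2}\,dx\Big)^{1/2},\qquad j(f):=\Im(f\nabla\bar f),\qquad \cJ(f):=\int\frac{|j(f)|}{|x|}\,dx.
\]
By Hardy's inequality, $h_R(f)\le h_0(f)\lesssim\|f\|$, and so $h_R(f)\to0$ as $R\to\infty$. Writing $f=\phi_Rf+(1-\phi_R)f$, we also get
\begin{equation}\label{eq:split}
h_0(f)\lesssim\|\phi_Rf\|+h_R(f)\qquad(R>0).
\end{equation}
Radial functions obey $|f(x)|\lesssim|x|^{-\frac{d-2}2}\|f\|$. Hence, for radial $f,g$ and $R\ge0$,
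\begin{gather}
\|f\|_{2^*}^{2^*}\lesssim\|f\|^{\frac4{d-2}}h_0(f)^2,\label{eq:rad}\\
\int_{|y|\ge R}\frac{|f(y)g(y)|}{|x-y|^4}\,dy\lesssim\|f\|\|g\|\int_{|y|\ge R}\frac{dy}{|y|^{d-2}|x-y|^4}\lesssim\frac{\|f\|\|g\|}{R^2+|x|^2}.\label{eq:pot}
\end{gather}
Indeed, the last integral is $O(R^{-2})$ for $|x|\le R/2$, and it is always at most the integral over $\R^d$, which equals $C|x|^{-2}$.

\subsection{Local theory}
Let $U(t):=e^{-it\Delta}$ and $\cN(f):=(|x|^{-4}*|f|^2)f$. Then \eqref{eq:H} reads $\partial_tu=iE'(u)$, with $E'(f)=-\Delta f-\cN(f)$. For $f\in\dot H^1$, the HLS inequality puts $|x|^{-4}*|f|^2$ in $L^{d/2}$ and $|x|^{-4}*|f\nabla f|$ in $L^{d/3}$, whence
\begin{equation}\label{eq:N}
\|\cN(f)\|_{\frac{2d}{d+2}}+\|\nabla\cN(f)\|_{\frac{2d}{d+4}}\lesssim\|f\|^3.
\end{equation}
In particular, $E'$ maps $\dot H^1$ continuously into $\dot H^{-1}$. We use the Strichartz estimates and the dispersive estimate $\|U(t)f\|_p\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{p'}$, $p\ge2$; see \cite{Caz}. For an interval $J$, let $S(J):=L^6(J;L^{\frac{6d}{3d-8}})$.

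\begin{proposition}[Cauchy theory; see {\cite[Section 2]{MXZ}}]\label{prop:local}\leavevmode
\begin{enumerate}
\item[(a)] Let $J=[t_0,t_1]$ or $[t_0,\infty)$. If $\|u(t_0)\|^2\le m$ and $\beta:=\|U(t-t_0)u(t_0)\|_{S(J)}$ is small enough, then $J\subset I(u)$ and $\sup_J\|u(t)-U(t-t_0)u(t_0)\|\lesssim\beta^2$. If $J=[t_0,\infty)$, then $u$ also scatters as $t\to\infty$.
\item[(b)] For a compact interval $J\ni0$, the set of data with $J\subset I(u)$ is open in $\dot H^1$, and on this set the map $u_0\mapsto u\in C(J;\dot H^1)$ is $C^1$.
\end{enumerate}
\end{proposition}

Both parts come from the usual contraction argument, based on
\[
\|\nabla\cN(u)\|_{L^{3/2}_tL_x^{6d/(3d+4)}}\lesssim\|u\|_S^2\,\|\nabla u\|_{L^3_tL_x^{6d/(3d-4)}}.
\]
The dependence on the data is $C^1$ because $\cN$ is a cubic polynomial in $(u,\bar u)$. For Theorem~\ref{thm:main}, locally Lipschitz dependence is enough.

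\section{Main steps of the proof}\label{sec:key}

\subsection{Variational estimate}
The distance to $\cW$ is controlled by $k$ and the excess energy.

\begin{lemma}\label{lem:var}
If $f\in\Hr$, $\epsilon\ge0$ and $\cE(f)\le\epsilon^2$, then $\dW(f)+\cJ(f)\lesssim|k(f)|+\epsilon$.
\end{lemma}

\begin{proof}
If $|k(f)|\ge m/2$, both terms are $\lesssim1+\|f\|^2\lesssim|k(f)|$. So let $|k(f)|\le m/2$, and put $\delta:=|k(f)|+\epsilon$. Since $j$ is quadratic and vanishes on $\cW$, Hardy's inequality gives $\cJ(f)\lesssim\dW(f)$. By \eqref{eq:sharp} and \eqref{eq:alg},
\[
D(f)\le\|f\|^2-\sqrt{mP(f)}\le\frac{k(f)^2+4m\cE(f)}{\|f\|^2}\lesssim\delta^2.
\]
It remains to adapt Proposition~\ref{prop:BE} to complex radial functions.

The triangle inequality in $L^{2^*/2}$ gives $D(\Re g)+D(\Im g)\le D(g)$. Thus, for every $\theta$, the real and imaginary parts of $e^{i\theta}f$ lie within $O(\delta)$ of $\cM\cup(-\cM)$. Replacing $\theta$ by $\theta+\pi$ exchanges the distances from $\Im(e^{i\theta}f)$ to $\cM$ and to $-\cM$, so they are equal for some $\theta$. We may assume that $\theta=0$. Then $\|\Im f-p\|+\|\Im f+q\|\lesssim\delta$ for some $p,q\in\cM$. As $-\Delta p\ge0$ and $q\ge0$, we have $\|p\|\le\|p+q\|\lesssim\delta$. Hence $\|\Im f\|\lesssim\delta$.

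After rescaling $f$ and possibly changing its sign, we therefore have $\|f-cW(\cdot-y)\|\lesssim\delta$ for some $c\ge0$ and $y\in\R^d$. Since $f$ is even, the same holds with $-y$ in place of $y$. The function
\[
z\mapsto\|W(\cdot-z)-W\|^2=2m-2\big((-\Delta W)*W\big)(z)
\]
is radial and nondecreasing in $|z|$, because $W$ and $-\Delta W$ are positive and radially decreasing. Therefore
\[
c\|W(\cdot-y)-W\|\le c\|W(\cdot-y)-W(\cdot+y)\|\lesssim\delta,
\]
and $\|f-cW\|\lesssim\delta$. Finally $\|f\|=\|W\|+O(\delta)$, so $c=1+O(\delta)$.
\end{proof}

\subsection{Weighted mass and virial identity}
Solutions satisfy, in the sense of distributions,
\begin{equation}\label{eq:laws}
\begin{aligned}
\partial_t|u|^2&=-2\dv j(u),\\
\partial_tj(u)&=-2\dv\Re(\nabla u\otimes\nabla\bar u)+\tfrac12\nabla\Delta|u|^2+|u|^2\nabla\big(|x|^{-4}*|u|^2\big).
\end{aligned}
\end{equation}

\begin{lemma}[Flux]\label{lem:flux}
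Let $u$ be a solution.
\begin{enumerate}
\item[(a)] For $R>0$, we have $\big|\frac d{dt}h_R(u)^2\big|\lesssim R^{-2}\min\{\cJ(u),\,h_R(u)\|u\|\}$.
\item[(b)] Suppose that $T_+(u)=\infty$. If $R=R(T)\to\infty$ and $\int_0^T\|u\|\,dt=O(R^2)$ as $T\to\infty$, then $\sup_{[0,T]}h_R(u(t))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $w:=(R^2+|x|^2)^{-1}$ is bounded on $\dot H^1$, so $\frac d{dt}h_R(u)^2=2\langle wu,\partial_tu\rangle=2\int\nabla w\cdot j(u)$. Since $|\nabla w|\le2R^{-2}w^{1/2}$, part (a) follows. For $B\ge1$ and $t\in[0,T]$, part (a) at the radius $BR$ gives
\[
h_R(u(t))\le Bh_{BR}(u(t))\le Bh_{BR}(u(0))+\frac C{BR^2}\int_0^T\|u\|\,dt.
\]
To get (b), let $T\to\infty$ and then $B\to\infty$.
\end{proof}

For a parameter $\nu\in(0,1/4]$, put $\psi(r):=\phi(\nu r)\int_0^r\phi(s/2)\,ds$. Then
\[
\psi(r)=r\ \ (r\le2),\qquad \psi(r)=0\ \ (r\ge2/\nu),\qquad 0\le\psi\le4,\qquad -C\nu\le\psi'\le1.
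\]
The field $X_R(x):=R\psi(|x|/R)\,x/|x|$ satisfies $|\nabla X_R|\lesssim1$ and $|\Delta\dv X_R|\lesssim(R^2+|x|^2)^{-1}$, uniformly in $\nu$ and $R>0$. Define
\[
M_R(f):=\frac12\int X_R\cdot j(f)\,dx,\qquad \tilde h_R(f):=h_R\big(\mathbf 1_{\{|x|\le2R/\nu\}}f\big)\le h_R(f).
\]
The size and the support of $X_R$ give
\begin{equation}\label{eq:M}
|M_R(f)|\lesssim\nu^{-1}R^2\min\{\cJ(f),\,\tilde h_R(f)\|f\|\}.
\end{equation}
Testing \eqref{eq:laws} against $X_R$ yields the usual localized virial identity for radial solutions (cf.~\cite{MWX}):
\begin{equation}\label{eq:vir}
\frac d{dt}M_R(u)=K_R(u),
\end{equation}
where, with the bounded symmetric kernel $\Gamma(x,y):=(X_R(x)-X_R(y))\cdot(x-y)/|x-y|^2$,
\[
K_R(f):=\int\psi'\Big(\frac{|x|}R\Big)|\nabla f|^2-\frac14\int(\Delta\dv X_R)|f|^2-\iint\Gamma(x,y)\frac{|f(x)|^2|f(y)|^2}{|x-y|^4}.
\]

\begin{lemma}[Truncation errors]\label{lem:vir}
For $f\in\Hr$, the following hold with $C$ independent of $R$ and $\nu$.
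\begin{enumerate}
\item[(a)] $K_R(f)\le K(f)+Ch_R(f)^2(1+\|f\|^2)$.
\item[(b)] If $\dW(f)\le1$, then $|K_R(f)-K(f)|\le C\big(h_R(f)+\dW(f)\big)\dW(f)$.
\item[(c)] If $k(f)\ge0$, then $K_R(f)\ge m^{-1}k(f)\|\phi_Rf\|^2-C\nu-C\tilde h_R(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. We have
\begin{equation}\label{eq:diff}
K_1(f)-K(f)=-\int(1-\psi')|\nabla f|^2-\frac14\int(\Delta\dv X_1)|f|^2+\iint(1-\Gamma)\frac{|f(x)|^2|f(y)|^2}{|x-y|^4}.
\end{equation}
Since $|1-\Gamma|\lesssim\mathbf 1_{\{|x|\ge1\}}+\mathbf 1_{\{|y|\ge1\}}$, by symmetry it suffices to estimate the double integral on $|x|\ge1$.

(a) The first term in \eqref{eq:diff} is nonpositive and the second is $O(h_1(f)^2)$. The third is $O(h_1(f)^2\|f\|^2)$, by \eqref{eq:pot} with $R=0$.

(b) Write $f=Q+v$, with $Q\in\cW$ and $\|v\|\le2$. Since $Q$ is stationary, \eqref{eq:vir} gives $K_1(Q)=0=K(Q)$. We subtract \eqref{eq:diff} for $Q$ from \eqref{eq:diff} for $f$. With $\zeta:=|f|^2-|Q|^2$, the numerator in the double integral becomes $\zeta(x)|f(y)|^2+|Q(x)|^2\zeta(y)$. Using $|\zeta|\le(2|Q|+|v|)|v|$, \eqref{eq:pot} and Hardy's inequality, we get
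\[
|K_1(f)-K(f)|\lesssim\big(\|\nabla Q\|_{L^2(|x|\ge1)}+h_1(Q)+\|v\|\big)\|v\|.
\]
The formula for $W$ shows that $|\nabla Q|\le(d-2)|Q|/|x|$. Hence
\[
\|\nabla Q\|_{L^2(|x|\ge1)}\lesssim h_1(Q)\lesssim h_1(f)+\|v\|,
\]
and (b) follows by taking the infimum over $Q$.

(c) Now $\|f\|^2\le m$. Since $\psi'\ge\phi^2-C\nu$ and $\|f\nabla\phi_1\|_2\lesssim\tilde h_1(f)\lesssim1$, the two quadratic terms of $K_1(f)$ add up to at least $\|\phi_1f\|^2-C\nu-C\tilde h_1(f)$. The bounded kernel $\Gamma(x,y)-\phi_1(x)^2\phi_1(y)^2$ is supported in the union of $\{|x|\le2/\nu,\ |y|\ge1\}$ and its mirror image. By \eqref{eq:pot} with $R=1$, the double integral in $K_1(f)$ is therefore $P(\phi_1f)+O(\tilde h_1(f)^2)$. Thus
\[
K_1(f)\ge K(\phi_1f)-C\nu-C\tilde h_1(f).
\]
By \eqref{eq:sharp}, $P(\phi_1f)\le P(f)^{1/2}P(\phi_1f)^{1/2}\le m^{-1}\|f\|^2\|\phi_1f\|^2$. Hence $K(\phi_1f)\ge m^{-1}k(f)\|\phi_1f\|^2$.
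\end{proof}

\subsection{Outgoing waves}
Define
\[
\|g\|_\out:=\|g\|+\sup_{t>0}t^{1/2}\|\nabla U(t)g\|_{2^*}.
\]
A bound on this norm prevents the free wave $U(t)g$ from focusing, at a time $t>0$, on a scale much smaller than $\sqrt t$. As a result, such a wave stays small in $L^{2^*}$ if it starts small.

\begin{lemma}\label{lem:out}\leavevmode
\begin{enumerate}
\item[(a)] If $u$ is a solution with $\|u(t)\|^2\le m$ on $[0,t_0]$, then $\|u(t_0)-U(t_0)u(0)\|_\out\lesssim1$.
\item[(b)] For all $t_0\ge0$, we have $\|U(t_0)W\|_\out\lesssim1$.
\item[(c)] With $\alpha:=1/(2d+2)$, we have
\[
\sup_{t\ge0}\|U(t)g\|_{2^*}+\|U(t)g\|_{S(0,\infty)}\lesssim\|g\|_{2^*}^\alpha\|g\|_\out^{1-\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $g:=u(t_0)-U(t_0)u(0)=-i\int_0^{t_0}U(t_0-s)\cN(u(s))\,ds$ satisfies $\|U(t)g\|=\|g\|\le2\sqrt m$. By \eqref{eq:N} and the dispersive estimate,
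\[
\|\nabla U(t)g\|_{\frac{2d}{d-4}}\lesssim\int_0^{t_0}(t+t_0-s)^{-2}\,ds\le t^{-1}.
\]
H\"older's inequality between the exponents $2$ and $\frac{2d}{d-4}$ gives $\|\nabla U(t)g\|_{2^*}\lesssim t^{-1/2}$.

(b) Since $d\ge5$, we have $\nabla W\in\dot H^1\cap L^{\frac{2d}{d+2}}$. So $\|\nabla U(t+t_0)W\|_{2^*}\lesssim\min(1,t^{-1})\le t^{-1/2}$.

(c) Let $\|g\|_\out=1$, $t>0$ and $0<\lambda\le1$. We split
\[
U(t)g=(1-e^{\lambda^2t\Delta})U(t)g+e^{(\lambda^2-i)t\Delta}g.
\]
The $L^{2^*}$ norm of the first term is $\lesssim\lambda t^{1/2}\|\nabla U(t)g\|_{2^*}\le\lambda$. For $\Re z>0$, the Gaussian kernel of $e^{z\Delta}$ has $L^1$ norm $(|z|/\Re z)^{d/2}$. Hence
\[
\|U(t)g\|_{2^*}\lesssim\lambda+\lambda^{-d}\|g\|_{2^*}.
\]
As $\|g\|_{2^*}\lesssim1$, we may choose $\lambda\sim\|g\|_{2^*}^{2\alpha}$, which gives $\|U(t)g\|_{2^*}\lesssim\|g\|_{2^*}^{2\alpha}$. Finally, by the H\"older, Sobolev and Strichartz inequalities on $(0,\infty)$,
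\[
\|U(t)g\|_S^2\le\|U(t)g\|_{L^\infty_tL^{2^*}_x}\|U(t)g\|_{L^3_tL_x^{6d/(3d-10)}}\lesssim\|g\|_{2^*}^{2\alpha}\|g\|.\qedhere
\]
\end{proof}

\subsection{One-pass lemma}
The next proposition, proved in Section~\ref{sec:one}, says that a solution which returns to the region $|k|\le\epsilon$ has not been far from it.

\begin{proposition}[One-pass]\label{prop:one}
There are constants $\epsilon_0,T_0,C_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$, let $u$ be a solution in $\cH^\epsilon$, and let $[a,b]\subset I(u)$ satisfy
\[
|k(u(a))|=|k(u(b))|=\epsilon\le|k(u(t))|\qquad(a\le t\le b).
\]
Then, for some $\theta,\sigma\in\R$,
\[
b-a\le T_0e^{-2\sigma},\qquad \sup_{a\le t\le b}\|u(t)-W_{\theta,\sigma}\|\le C_0\epsilon.
\]
\end{proposition}

\subsection{Solutions that stay away from the ground states}
The following is proved in Section~\ref{sec:asy}, independently of Proposition~\ref{prop:one}.

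\begin{proposition}[Asymptotic behavior]\label{prop:asy}
Let $0<\epsilon\le1/8$, and let $u$ be a solution in $\cH^\epsilon$.
\begin{enumerate}
\item[(a)] If $k(u(t))\le-\epsilon$ on $[0,T_+(u))$, then $T_+(u)<\infty$.
\item[(b)] If $k(u(t))\ge\epsilon$ on $[0,T_+(u))$, then $T_+(u)=\infty$ and $u$ scatters as $t\to\infty$.
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{prop:one}}\label{sec:one}

\subsection{Setting}
We shall fix constants $\rho,\delta,\nu,\eta,A,T_0$, in this order, and take $\epsilon_0$ small in terms of all of them. Write $k(t):=k(u(t))$, and let $\kappa\in\{\pm1\}$ be its sign, which is constant on $[a,b]$. By \eqref{eq:alg} and \eqref{eq:sharp} at $t=a$, we have $-\epsilon^2/(4m)\le\cE(u)<\epsilon^2$. Together with Lemma~\ref{lem:var}, this gives
\begin{equation}\label{eq:basic}
\dW(u(t))+\cJ(u(t))\lesssim|k(t)|,\qquad \kappa K(u(t))\ge\tfrac34|k(t)|\qquad(a\le t\le b).
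\end{equation}
Using the symmetries, we may assume that $a=0$ and $\|u(0)-W\|\lesssim\epsilon$. It suffices to prove that $b\le T_0$. The bound on $u(t)-W$ then follows from Proposition~\ref{prop:local}(b), applied at $W$ on $[0,T_0]$.

\subsection{The solution does not disperse}
We claim that there is $\rho>0$ such that, if $\kappa=+1$,
\begin{equation}\label{eq:rho}
h_0(u(t))\ge\rho\qquad(0\le t\le b).
\end{equation}
Suppose that $h_0(u(t_0))<\rho$ for some $t_0\in[0,b]$, and put
\[
g:=\big(u(t_0)-U(t_0)u(0)\big)+U(t_0)W.
\]
Then $\|g\|_\out\lesssim1$ by Lemma~\ref{lem:out}(a),(b). Also $\|u(t_0)-g\|\lesssim\epsilon$, so $\|g\|_{2^*}\lesssim\rho^{2/2^*}+\epsilon$ by \eqref{eq:rad}. Lemma~\ref{lem:out}(c) and the Strichartz estimate give
\[
\sup_{t\ge0}\|U(t)u(t_0)\|_{2^*}+\|U(t)u(t_0)\|_{S(0,\infty)}\lesssim(\rho^{2/2^*}+\epsilon)^\alpha.
\]
For small $\rho$ and $\epsilon_0$, Proposition~\ref{prop:local}(a) shows that $\|u(b)\|_{2^*}$ obeys the same bound. But $\dW(u(b))\lesssim\epsilon$, so $\|u(b)\|_{2^*}\ge\|W\|_{2^*}-C\epsilon$. This contradiction proves \eqref{eq:rho}.

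\subsection{Sign of the virial}
We next choose $\nu,\eta,c>0$ such that, for all $t\in[0,b]$ and $R>0$,
\begin{equation}\label{eq:mono}
h_R(u(t))\le\eta\quad\Longrightarrow\quad\kappa K_R(u(t))\ge c|k(t)|.
\end{equation}

Suppose first that $|k|\le\delta$, and require $\eta\le\delta$. For small $\delta$, Lemma~\ref{lem:vir}(b) and \eqref{eq:basic} give $\kappa K_R(u)\ge(\frac34-C\delta)|k|\ge\frac12|k|$. This fixes $\delta$, independently of $\nu$.

If $k\ge\delta$ and $\eta\ll\rho$, then $\|\phi_Ru\|\gtrsim\rho$ by \eqref{eq:split} and \eqref{eq:rho}. Lemma~\ref{lem:vir}(c) gives $K_R(u)\gtrsim\rho^2k$, provided $\nu,\eta\ll\rho^2\delta$. This fixes $\nu$.

If $k\le-\delta$, then $1+\|u\|^2=1+m+|k|\lesssim|k|/\delta$. Lemma~\ref{lem:vir}(a) and \eqref{eq:basic} give $-K_R(u)\ge(\frac34-C\eta^2/\delta)|k|\ge\frac12|k|$ for small $\eta$. This proves \eqref{eq:mono}.

\subsection{Choice of the radius}
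Put
\[
F:=\int_0^b|k(t)|\,dt,\qquad R^2:=A(1+F).
\]
By Lemma~\ref{lem:flux}(a) and \eqref{eq:basic}, for all $t\in[0,b]$,
\[
h_R(u(t))^2\le h_R(u(0))^2+CR^{-2}F\lesssim h_{\sqrt A}(W)^2+\epsilon^2+A^{-1}.
\]
So $h_R(u(t))\le\eta$ on $[0,b]$ once $A$ is large and $\epsilon_0$ is small. We integrate \eqref{eq:vir} and use \eqref{eq:mono}, \eqref{eq:M} and \eqref{eq:basic}:
\[
cF\le|M_R(u(0))|+|M_R(u(b))|\le C\nu^{-1}A(1+F)\epsilon.
\]
For small $\epsilon_0$, this implies $F\le T_0\epsilon$ with $T_0:=2CA/(c\nu)$. Since $F\ge b\epsilon$, we conclude that $b\le T_0$. \qed

\section{Proof of Proposition \ref{prop:asy}}\label{sec:asy}

We write $T_+:=T_+(u)$.

\subsection{Blow-up}
In this subsection $\nu=1/4$, and constants may depend on $\epsilon$. By \eqref{eq:alg} and the hypothesis of (a),
\[
K(u)\le k(u)+4\epsilon^2\le\tfrac12k(u),\qquad m\le\|u\|^2\lesssim|k(u)|.
\]
Suppose that $T_+=\infty$, and put
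\[
G(T):=\int_0^T\|u\|\,dt,\qquad H(T):=\int_0^T\|u\|^2\,dt,\qquad R:=G(T)^{1/2}.
\]
By Lemma~\ref{lem:flux}(b), $\sup_{[0,T]}h_R(u)\to0$ as $T\to\infty$. For large $T$, Lemma~\ref{lem:vir}(a) therefore gives $-K_R(u)\gtrsim\|u\|^2$ on $[0,T]$. By \eqref{eq:vir} and \eqref{eq:M},
\[
H(T)\lesssim|M_R(u(0))|+|M_R(u(T))|=o\big(R^2\|u(T)\|\big)=o\big(G(T)G'(T)\big).
\]
Thus $3H\le GG'$ for large $T$, and so $H'/H=(G')^2/H\ge3G'/G$. It follows that $H\ge cG^3$ for some $c>0$ and all large $T$, and then that $G'\ge3cG^2$. No positive function satisfies this inequality on a half-line $[T_1,\infty)$. This proves (a).

\subsection{Scattering}\label{sec:scat}
Under the hypothesis of (b), $\|u(t)\|^2\le m$ on $[0,T_+)$. We treat finite and infinite $T_+$ together, with the following conventions.

If $T_+=\infty$, put $u^*:=0$ and $J_R:=[R^2,2R^2]$. Limits are taken as $R\to\infty$.

If $T_+<\infty$, put $J_R:=[T_+-2R^2,T_+-R^2]$. Limits are taken as $R\to0$. By \eqref{eq:N}, $\partial_tu$ is bounded in $\dot H^{-1}$, so
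\[
\|u(t)-u(s)\|_2^2\le\|u(t)-u(s)\|_{\dot H^{-1}}\|u(t)-u(s)\|\lesssim|t-s|.
\]
Hence there is $u^*\in\Hr$ such that $\|u(t)-u^*\|_2\to0$ and $u(t)\rightharpoonup u^*$ in $\dot H^1$ as $t\to T_+$.

\medskip\noindent{\bf Step 1: The weighted mass of $u-u^*$ vanishes.} We claim that
\begin{equation}\label{eq:vanish}
\sup_{t\in J_R}h_R(u(t)-u^*)\to0.
\end{equation}
If $T_+=\infty$, this is Lemma~\ref{lem:flux}(b) with $T=2R^2$. Let $T_+<\infty$. Since $\langle f,iE'(f)\rangle=0$ for all $f\in\dot H^1$,
\[
\frac d{dt}\|u-u^*\|_2^2=2\langle u-u^*,iE'(u)\rangle=-2\langle u^*,iE'(u)\rangle\to-2\langle u^*,iE'(u^*)\rangle=0
\]
as $t\to T_+$. The nonlinear term passes to the limit by the HLS inequality, because $|u|^2\to|u^*|^2$ weakly and $u\overline{u^*}\to|u^*|^2$ strongly in $L^{d/(d-2)}$. (For the latter, approximate the factor $\overline{u^*}$ in $L^{2^*}$ by test functions.) Thus $\|u(t)-u^*\|_2^2=o(T_+-t)$, and \eqref{eq:vanish} follows from $h_R(f)\le R^{-1}\|f\|_2$.

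\medskip\noindent{\bf Step 2: Convergence in $L^{2^*}$ along a sequence of times.} Fix $\nu$. In both cases $\tilde h_R(u^*)+\|\phi_Ru^*\|\to0$, since either $u^*=0$, or $R\to0$ and $\nabla u^*,u^*/|x|\in L^2$. By \eqref{eq:vanish} and \eqref{eq:M}, we have $\tilde h_R(u)=o(1)$ and $M_R(u)=o(R^2)$, uniformly on $J_R$. Averaging \eqref{eq:vir} over $J_R$, which has length $R^2$, and using Lemma~\ref{lem:vir}(c), we obtain
\[
\frac\epsilon m\min_{t\in J_R}\|\phi_Ru(t)\|^2\le C\nu+o(1).
\]
Neither the left side nor $C$ depends on $\nu$, so the left side tends to $0$. We apply \eqref{eq:split}, \eqref{eq:vanish} and \eqref{eq:rad} to $u(t)-u^*$ at the minimizing times. This gives a sequence $t_n\to T_+$ with
\begin{equation}\label{eq:seq}
\|u(t_n)-u^*\|_{2^*}\to0.
\end{equation}

\medskip\noindent{\bf Step 3: Conclusion.} Let $z_n:=U(t_n)u(0)$. Put $z:=U(T_+)u(0)$ if $T_+<\infty$, and $z:=0$ otherwise. Then
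\[
\|z_n-z\|_{2^*}+\|U(t)(z_n-z)\|_{S(0,\infty)}\to0.
\]
In the first case this holds because $z_n\to z$ in $\dot H^1$. In the second it follows from the dispersive and Strichartz estimates, by density.

By Lemma~\ref{lem:out}(a), the functions $g_n:=u(t_n)-z_n$ satisfy $\|g_n\|_\out\lesssim1$. By \eqref{eq:seq}, they converge to $g:=u^*-z$ in $L^{2^*}$, hence weakly in $\dot H^1$. So $\|g\|_\out\lesssim1$, by weak lower semicontinuity. Lemma~\ref{lem:out}(c) now gives $\|U(t)(g_n-g)\|_{S(0,\infty)}\to0$. Since $u(t_n)=u^*+(g_n-g)+(z_n-z)$,
\[
\|U(t)u(t_n)\|_{S(0,T_+-t_n)}\le\|U(t)u^*\|_{S(0,T_+-t_n)}+o(1)\to0.
\]
If $T_+$ were finite, Proposition~\ref{prop:local}(a) would give $[t_n,T_+]\subset I(u)$ for large $n$, which is absurd. So $T_+=\infty$, and the same proposition shows that $u$ scatters. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:local}(b), we can fix $\epsilon_\star\in(0,\min(\epsilon_0,1/8)]$ such that every solution with $\|u(0)-W\|\le C_0\epsilon_\star$ exists on $[-2T_0,2T_0]$. For $0<\epsilon\le\epsilon_\star$, define
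\[
\cX_\epsilon:=\big\{u_0\in\cH^\epsilon:\ |k(u(t))|\le\epsilon\text{ for some }t\le0\text{ and for some }t\ge0\text{ in }I(u)\big\}.
\]
This set contains every $\varphi\in\cH^\epsilon$ with $|k(\varphi)|\le\epsilon$, and in particular it contains $\cW$. Hence $\Theta:=\sign k$ is continuous on $\cH^\epsilon\setminus\cX_\epsilon$, and (2) holds.

By definition, $I_0(u)$ is the convex hull of $\{t\in I(u):|k(u(t))|\le\epsilon\}$, so it is empty or an interval. Outside $I_0(u)$ we have $\Theta(u(t))k(u(t))>\epsilon$. Thus (3a) and (3b) follow from Proposition~\ref{prop:asy}, by time translation and time reversal.

Next let $u_0\in\cX_\epsilon$. If $|k(u_0)|\le\epsilon$, then $\dW(u_0)\lesssim\epsilon$ by Lemma~\ref{lem:var}. Otherwise, the component $(a,b)$ of $\{t:|k(u(t))|>\epsilon\}$ containing $0$ has compact closure in $I(u)$, and Proposition~\ref{prop:one} gives $\dW(u_0)\le C_0\epsilon$. This proves (1).

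It remains to show that $\cX_\epsilon$ is relatively closed, which also makes $I(u)\setminus I_0(u)$ open. Let $u_n(0)\in\cX_\epsilon$ converge to $u(0)\in\cH^\epsilon$. We may assume that $|k(u(0))|>\epsilon$, and so that $|k(u_n(0))|>\epsilon$. As above, there are $a_n<0<b_n$ and $\theta_n\in[0,2\pi]$, $\sigma_n\in\R$ such that
\[
|k(u_n(a_n))|=|k(u_n(b_n))|=\epsilon,\qquad b_n-a_n\le T_0e^{-2\sigma_n},\qquad \|u_n(0)-W_{\theta_n,\sigma_n}\|\le C_0\epsilon.
\]
The last bound gives $\|u(0)\|\ge\|W\|-C_0\epsilon$. If $\sigma_n$ were unbounded, a subsequence of $W_{\theta_n,\sigma_n}$ would tend weakly to $0$, and we would get $\|u(0)\|\le C_0\epsilon$. We exclude this by also requiring $2C_0\epsilon_\star<\|W\|$.

So, along a subsequence, $(\theta_n,\sigma_n,a_n,b_n)\to(\theta,\sigma,a,b)$, and $\|u(0)-W_{\theta,\sigma}\|\le C_0\epsilon$. By the choice of $\epsilon_\star$, the solution $u$ exists for $|t|\le2T_0e^{-2\sigma}$. By Proposition~\ref{prop:local}(b), $u_n\to u$ in $\dot H^1$ uniformly on this interval. Hence $|k(u(a))|=|k(u(b))|=\epsilon$ with $a\le0\le b$, that is, $u(0)\in\cX_\epsilon$. \qed

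\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

Since $L^2\cap\Hr$ is dense in $\Hr$, it suffices to find, in each of the four sets, a nonempty subset of $\cH^\epsilon$ that is open in $\Hr$.

By \eqref{eq:alg} and \eqref{eq:sharp}, every solution satisfies $k(u(t))^2\ge-4m\cE(u)$. Proposition~\ref{prop:asy} therefore shows that the open sets $\{\cE<0,\ k>0\}\ni W/2$ and $\{\cE<0,\ k<0\}\ni2W$ lie in $\cS_-\cap\cS_+$ and $\cB_-\cap\cB_+$, respectively. By time reversal, only $\cS_-\cap\cB_+$ remains.

Let $u^\beta$ be the solution with datum $(1+\beta)W$. Then $w:=\partial_\beta u^\beta|_{\beta=0}$ is a global solution of the equation linearized at $W$. The function
\[
\ell(t):=2\langle\nabla W,\nabla w(t)\rangle=-\partial_\beta k(u^\beta(t))|_{\beta=0}
\]
is even, by time reversal. For $\beta>0$ we have $k(u^\beta(t))^2\ge-4m\cE(u^\beta)=k(u^\beta(0))^2$. Hence $k(u^\beta(t))\le k(u^\beta(0))<0$, and $\ell\ge\ell(0)=2m$.

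Take $\nu=1/4$, and fix $R$ such that $h_R(W)$ is small. Given $T>0$, for small $\beta>0$ Lemmas~\ref{lem:var} and~\ref{lem:vir}(b) give $K_R(u^\beta)\le\frac12k(u^\beta)$ on $[0,T]$. Since $M_R(u^\beta(0))=0$, it follows from \eqref{eq:vir}, \eqref{eq:M} and Lemma~\ref{lem:var} that
\[
\int_0^T|k(u^\beta)|\,dt\lesssim|k(u^\beta(T))|.
\]
Dividing by $\beta$ and letting $\beta\to0$, we get $\int_0^T\ell\,dt\lesssim\ell(T)$, uniformly in $T$. So $\ell$ grows exponentially, and the odd function $\ell_1(t):=\ell(t+1)-\ell(t-1)$ is unbounded above on $(0,\infty)$.

The function $v(t):=w(t+1)-w(t-1)$ also solves the linearized equation. Let $u$ be the solution of \eqref{eq:H} with datum $W+\beta v(0)$. For each fixed $t$, we have $k(u(t))=-\beta\ell_1(t)+o(\beta)$. Since $E'(W)=0$, there is $A>0$ such that, for small $\beta>0$ and $\epsilon':=A\beta$,
\begin{equation}\label{eq:open1}
u(0)\in\cH^{\epsilon'},\qquad |k(u(0))|<\epsilon'.
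\end{equation}
By Theorem~\ref{thm:main}(1), there is a constant $C_1$ with $|k|\le C_1\epsilon'$ on $\cX_{\epsilon'}$. Choose $t_1>0$ with $\ell_1(t_1)>C_1A$, and then $\beta$ so small that $\epsilon'\le\min(\epsilon,\epsilon_\star)$ and
\begin{equation}\label{eq:open2}
[-t_1,t_1]\subset I(u),\qquad k(u(-t_1))>C_1\epsilon',\qquad k(u(t_1))<-C_1\epsilon'.
\end{equation}
Conditions \eqref{eq:open1} and \eqref{eq:open2} define a nonempty open set of radial data. For each of them, the interval $I_0(u)$ associated with $\epsilon'$ contains $0$, but neither $t_1$ nor $-t_1$. Hence $\Theta(u(t))=+1$ for $t\le-t_1$ and $\Theta(u(t))=-1$ for $t\ge t_1$. By Theorem~\ref{thm:main}, $u(0)\in\cS_-\cap\cB_+$. \qed

\end{document}
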